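\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}/2\mathbf{Z}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\Ot}{\widetilde{\mathbf{O}}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\step}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\begin{document}

\title[Comparison formulas for symmetric bundles]{Orthogonal sums and the universal comparison formulas for symmetric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
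Let $(V,q)$ be a symmetric bundle over a $\mathbf{Z}[1/2]$-scheme. The determinant and the Clifford group of $q$ define classes $\det[q]$ and $[C_q]$ in the mod $2$ cohomology of the classifying topos of $\Or(q)$. Cassou-Nogu\`es, Chinburg, Morin and Taylor expressed these classes in terms of the universal and the classical Hasse-Witt invariants of $q$, by a long computation with \v{C}ech cocycles.

We give a short proof of their theorem. We prove the Whitney formula for the Clifford extension, and apply it to both sides of the isometry which exchanges the summands of an orthogonal sum.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Serre \cite{Serre} and Fr\"ohlich \cite{Fro} describe how the first two Hasse-Witt invariants of a quadratic form over a field change when the form is twisted by a Galois representation. They have been extended in several directions, in particular to schemes (see \cite{EKV}, \cite{J2}, \cite{Kahn}, \cite{CNET}). In \cite{CCMT}, Cassou-Nogu\`es, Chinburg, Morin and Taylor found the universal case of these formulas, in the cohomology of the classifying topos of an orthogonal group. The purpose of this note is to give a simpler proof of their result.

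Let $Y$ be a $\mathbf{Z}[1/2]$-scheme with big fppf topos $Y_{fl}$, and put $A=H^*(Y_{et},\ZZ)$. Let $(V,q)$ be a symmetric bundle of rank $n$ on $Y$, let $t_n$ be the sum of $n$ squares, and write $\Or(n)=\Or(t_n)$. The sheaf $\Isom(t_n,q)$ is an $\Or(n)$-torsor of $Y_{fl}$. With its left $\Or(q)$-action, it is also an $\Or(n)$-torsor of the classifying topos $B_{\Or(q)}$. Evaluating Jardine's classes $HW_i\in H^i(B_{\Or(n)},\ZZ)$ on these two torsors gives
$$w_i(q)\in A\qquad\mbox{and}\qquad HW_i(q)\in H^i(B_{\Or(q)},\ZZ)$$
respectively. Two more classes on $B_{\Or(q)}$ are the class $\det[q]$ of the determinant and the class $[C_q]$ of the Clifford extension
$$C_q:\quad 1\rightarrow\ZZ\rightarrow\Ot(q)\rightarrow\Or(q)\rightarrow 1.$$

\begin{thm}[\cite{CCMT}, Theorem 1.1]\label{main}
Suppose that $Y$ is the disjoint union of its connected components. In the ring $H^*(B_{\Or(q)},\ZZ)\simeq A[HW_1(q),\dots,HW_n(q)]$ one has
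$$\det[q]=w_1(q)+HW_1(q)$$
and
$$[C_q]=\bigl(w_1(q)\cdot w_1(q)+w_2(q)\bigr)+w_1(q)\cdot HW_1(q)+HW_2(q).$$
\end{thm}

The proof in \cite{CCMT} treats the two degrees separately. In degree $2$ it passes to $B_{\Ot(q)}$ by means of a Hochschild-Serre spectral sequence, and lifts three \v{C}ech cocycles there. It then identifies $\Ot(q)$ locally with $\Ot(n)$ and determines, case by case, the sign produced by a change of identification. The same analysis of signs is the heart of the earlier proof of Serre's formula over a scheme (\cite{CNET}, Theorem 0.2).

We need none of these steps. The groups $\Ot(n)$ and $\Ot(q)$ both map to $\Ot(t_n\perp q)$, where they can be compared without being identified. If $\br$ is an equivariant symmetric bundle of the same rank as $q$, the torsor $\Isom(q,\br)$ has a determinant $\delta^1$ and an obstruction $\delta^2$ to lifting to $\Ot(q)$. Put $s(q,\br)=1+\delta^1+\delta^2$ and ignore terms of degree at least $3$. Orthogonal vectors anticommute in a Clifford algebra, and this makes $s$ multiplicative for orthogonal sums. Since $\br\perp q\simeq q\perp\br$, it follows that
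$$s(t_n,\br)=s(t_n\perp q,\br\perp q)=s(t_n\perp q,q\perp\br)=s(t_n,q)\,s(q,\br).$$
When $\br$ is $q$ with its natural action of $\Or(q)$, this is Theorem \ref{main} in both degrees.

Sections 2 and 3 contain the definitions, and Section 4 contains the proof. Apart from the results which define the classes in the statement, we quote only the formal properties of torsors and of the boundary map of a central extension. The hypothesis on the components of $Y$ enters only through the definition of $HW_i$, and can be dropped (Remark \ref{rem-general}). In Section 5 we recover the usual comparison formulas.

The ingredients are not new. The multiplicativity of $s$ is a version of the Whitney formula. For orthogonal representations over a field it is Lemma 2.1 of \cite{Saito1}, and our proof uses a group of order $8$ in the same way as Lemma 1.3 of \cite{Saito2}. Exchanging two summands is the usual way of adding difference classes in $K$-theory. The product form of the theorem is noted, as a consequence of it, at the end of Section 5 of \cite{CCMT}. Our contribution is the observation that these ingredients suffice, provided the reference form $q$ in $s(q,\br)$ is allowed to vary.

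\tableofcontents

\section{Classifying topoi and central extensions}

For a topos $\mathcal{E}$ we write $H^*(\mathcal{E})$ for the commutative ring $H^*(\mathcal{E},\ZZ)$, and $H^{\leq2}(\mathcal{E})$ for its quotient by the terms of degree at least $3$. Torsors are right torsors, and $g_*T$ is the torsor induced from $T$ by a group homomorphism $g$. A group and its inverse images under morphisms of topoi are denoted by the same letter.

\subsection{The topos $B_G$}
Let $G$ be a group of a topos $\mathcal{S}$. The objects of $\mathcal{S}$ with a left $G$-action form a topos $B_G$. There is a morphism $\pi:B_G\rightarrow\mathcal{S}$ such that $\pi^*$ equips an object with the trivial action. Left and right multiplication make $G$ into a $G$-torsor $E_G$ of $B_G$. Any $G$-torsor $T$ of a topos $f:\mathcal{E}\rightarrow\mathcal{S}$ over $\mathcal{S}$ defines an $\mathcal{S}$-morphism $\mathcal{E}\rightarrow B_G$. Its inverse image functor is $F\mapsto T\wedge^Gf^*F$, which sends $E_G$ to $T$ (\cite{Giraud}, VIII.4).

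\subsection{The boundary map}
A central extension $C:1\rightarrow K\rightarrow\widetilde{G}\rightarrow G\rightarrow1$ of groups of a topos $\mathcal{E}$ has a boundary map
$$\delta_C:H^1(\mathcal{E},G)\longrightarrow H^2(\mathcal{E},K),$$
which sends a torsor to the class of the gerbe of its local liftings to $\widetilde{G}$. We use the following formal properties (\cite{Giraud}, IV.3.4, IV.4.2 and V.1).
\begin{itemize}
\item[(B1)] $\delta_C(T)=0$ if $T$ lifts to a $\widetilde{G}$-torsor, in particular if $T$ is trivial or $C$ is split.
\item[(B2)] If a morphism of central extensions $C\rightarrow C'$ induces $k$ on the kernels and $g$ on the quotients, then $\delta_{C'}(g_*T)=k_*\delta_C(T)$.
\item[(B3)] $\delta_C$ commutes with inverse image under morphisms of topoi.
\end{itemize}
The cohomology class of the extension is $[C]=\delta_C(E_G)\in H^2(B_G,K)$. For an extension of abstract groups with kernel $\ZZ$, this is the usual class of a factor set.

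Let $\Gamma=(\ZZ)^2$, and let $D$ be the central extension of $\Gamma$ by $\ZZ$ given by the set $(\ZZ)^3$ with the law
$$(a_1,a_2,\varepsilon)(b_1,b_2,\varepsilon')=(a_1+b_1,\ a_2+b_2,\ \varepsilon+\varepsilon'+a_2b_1).$$

\begin{lem}\label{lem-D}
If $L_1$ and $L_2$ are $\ZZ$-torsors of a topos $\mathcal{E}$, then $\delta_D(L_1\times L_2)=[L_1]\cdot[L_2]$.
\end{lem}

\begin{proof}
The $\Gamma$-torsor $L_1\times L_2$ is the inverse image of $E_\Gamma$ under a morphism from $\mathcal{E}$ to the topos of $\Gamma$-sets. By (B3) it is enough to treat $E_\Gamma$, for which the assertion is one about the ordinary cohomology of $\Gamma$. There $[L_i]$ is the $i$-th projection $\Gamma\rightarrow\ZZ$, and the left-hand side is the class of the factor set $(a,b)\mapsto a_2b_1$. This is the cup product of the two projections.
\end{proof}

\section{Invariants of equivariant symmetric bundles}

From now on $Y$ is a $\mathbf{Z}[1/2]$-scheme, and classifying topoi are taken over $Y_{fl}$. We identify $\mu_2$ with $\ZZ$ and $A$ with $H^*(Y_{fl})$. A symmetric bundle $(V,q)$, or simply $q$, is a vector bundle on $Y$ with a non-degenerate quadratic form. Any two symmetric bundles of the same rank are isometric locally for the \'etale topology.

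\subsection{The Clifford extension}
We recall the definition of $C_q$ (\cite{EKV}, 1.9). The Clifford algebra $\Cl(q)$ is the sheaf of $\ZZ$-graded algebras generated by $V$, placed in degree $1$, with the relations $v^2=q(v)$. Let $\sigma$ be its anti-automorphism which is the identity on $V$. The group $\Ot(q)$ is the sheaf of locally homogeneous units $x$ such that $xVx^{-1}=V$ and $\sigma(x)x=1$. Write $|x|\in\ZZ$ for the degree of $x$. The homomorphism
$$\tau_q:\Ot(q)\longrightarrow\Or(q),\qquad\tau_q(x)(v)=(-1)^{|x|}xvx^{-1},$$
is an epimorphism with kernel $\{\pm1\}$, and $\det\tau_q(x)=(-1)^{|x|}$. This is the central extension $C_q$. For an $\Or(q)$-torsor $T$ of a topos $\mathcal{E}$ over $Y_{fl}$ we put
$$\delta^1_q(T)=[\mathrm{det}_*T]\in H^1(\mathcal{E}),\qquad\delta^2_q(T)=\delta_{C_q}(T)\in H^2(\mathcal{E}).$$
By definition, $\det[q]=\delta^1_q(E_{\Or(q)})$ and $[C_q]=\delta^2_q(E_{\Or(q)})$.

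\subsection{The class $s(q,\br)$}
Let $G$ be a $Y$-group scheme. A \emph{$G$-bundle} $\br$ is a symmetric bundle $r$ together with a homomorphism $G\rightarrow\Or(r)$. A symmetric bundle written in ordinary type is given the trivial action.

Suppose that $q$ and $\br$ have the same rank. On the sheaf $\Isom(q,\br)$ of isometries from $q$ to $r$, composition defines a left action of $G$ and a right action of $\Or(q)$, and these actions commute. This sheaf is an $\Or(q)$-torsor of $Y_{fl}$. It is therefore an $\Or(q)$-torsor of $B_G$, since forgetting the $G$-action preserves products and reflects epimorphisms and isomorphisms.

\begin{definition}
With $T=\Isom(q,\br)$, we set
$$s(q,\br)=1+\delta^1_q(T)+\delta^2_q(T)\in H^{\leq2}(B_G).$$
\end{definition}

A $G$-equivariant isometry $\br\simeq\br'$ induces an isomorphism of the associated torsors, and the torsor $\Isom(q,q)$ is trivial. Hence
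\begin{equation}\label{obvious}
s(q,\br)=s(q,\br')\ \mbox{ if }\br\simeq\br',\qquad\mbox{and}\qquad s(q,q)=1.
\end{equation}
When $G=\Or(q)$, we write $\bq$ for $q$ with its natural action. Then $\Isom(q,\bq)=E_{\Or(q)}$, so that
\begin{equation}\label{taut}
s(q,\bq)=1+\det[q]+[C_q].
\end{equation}

\subsection{The classes $HW_i(q)$ and $w_i(q)$}\label{sect-HW}
Suppose that $Y$ is the disjoint union of its connected components. Let $\Delta=\Or(1)^n$ be the diagonal subgroup of $\Or(n)$. Then $H^*(B_\Delta)=A[z_1,\dots,z_n]$, where $z_i$ is the class of the $i$-th projection $\Delta\rightarrow\Or(1)=\ZZ$. The classes $HW_i$ are defined by Jardine's theorem \cite{J1}: \emph{one has
$$H^*(B_{\Or(n)})=A[HW_1,\dots,HW_n],$$
where $HW_i$ restricts on $B_\Delta$ to the $i$-th elementary symmetric polynomial in $z_1,\dots,z_n$.} (See \cite{CCMT}, 4.5, for this ring in the language of topoi, and \cite{ACS}, 4.2, for an account over a field.) In particular, restriction to $B_\Delta$ is injective. We put $HW_i=0$ for $i>n$.

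Let $q$ have rank $n$. The torsors $\Isom(t_n,q)$ of $Y_{fl}$ and $\Isom(t_n,\bq)$ of $B_{\Or(q)}$ define morphisms
$$\{q\}:Y_{fl}\longrightarrow B_{\Or(n)}\qquad\mbox{and}\qquad T_q:B_{\Or(q)}\longrightarrow B_{\Or(n)}.$$

\begin{definition}
We set $w_i(q)=\{q\}^*HW_i$ and $HW_i(q)=T_q^*HW_i$. The class $w_i(q)\in A$ is also viewed in $H^i(B_G)$, by means of $\pi^*$.
\end{definition}

Composition of isometries shows that $\Isom(q,t_n)\wedge^{\Or(q)}(-)$ is quasi-inverse to the functor $T_q^*=\Isom(t_n,q)\wedge^{\Or(n)}(-)$. Thus $T_q$ is an equivalence over $Y_{fl}$, and $H^*(B_{\Or(q)})=A[HW_1(q),\dots,HW_n(q)]$.

\section{The universal comparison formulas}

We prove Theorem \ref{main} in the following form.

\begin{thm}\label{product}
Under the hypotheses of Theorem \ref{main}, one has in $H^{\leq2}(B_{\Or(q)})$
$$1+HW_1(q)+HW_2(q)=\bigl(1+w_1(q)+w_2(q)\bigr)\bigl(1+\det[q]+[C_q]\bigr).$$
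\end{thm}

Indeed, the terms of degree $1$ give $\det[q]=w_1(q)+HW_1(q)$. The terms of degree $2$ give $[C_q]=w_2(q)+w_1(q)\cdot\det[q]+HW_2(q)$, and it remains to substitute the value of $\det[q]$.

The proof has three steps. In the first two, $Y$ is any $\mathbf{Z}[1/2]$-scheme and $G$ is any $Y$-group scheme.

\step{Step 1: Orthogonal sums.}

\begin{prop}\label{whitney}
For $i=1,2$, let $q_i$ be a symmetric bundle and $\br_i$ a $G$-bundle of the same rank as $q_i$. Then
$$s(q_1\perp q_2,\br_1\perp\br_2)=s(q_1,\br_1)\,s(q_2,\br_2).$$
\end{prop}

\begin{proof}
Put $q=q_1\perp q_2$, $T_i=\Isom(q_i,\br_i)$ and $T=\Isom(q,\br_1\perp\br_2)$. Let $j:\Or(q_1)\times\Or(q_2)\rightarrow\Or(q)$ be the inclusion. The orthogonal sum of isometries is a $j$-equivariant map $T_1\times T_2\rightarrow T$ in $B_G$, so $T\simeq j_*(T_1\times T_2)$. Since $\det(g_1\perp g_2)=\det g_1\det g_2$, we get $\delta^1_q(T)=\delta^1_{q_1}(T_1)+\delta^1_{q_2}(T_2)$. It remains to show that
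\begin{equation}\label{degree2}
\delta^2_q(T)=\delta^2_{q_1}(T_1)+\delta^2_{q_2}(T_2)+\delta^1_{q_1}(T_1)\cdot\delta^1_{q_2}(T_2).
\end{equation}

Let $P$ be the sheaf $\Ot(q_1)\times\Ot(q_2)\times\ZZ$ with the group law
$$(x_1,x_2,\varepsilon)(y_1,y_2,\varepsilon')=(x_1y_1,\ x_2y_2,\ \varepsilon+\varepsilon'+|x_2||y_1|).$$
It is a central extension of $\Or(q_1)\times\Or(q_2)$ by $(\ZZ)^3$. Sending $(x_1,x_2,\varepsilon)$ to $x_1$, to $x_2$ and to $(|x_1|,|x_2|,\varepsilon)$ defines morphisms from this extension to $C_{q_1}$, $C_{q_2}$ and $D$. On the kernels they induce the three projections. By (B2) and Lemma \ref{lem-D}, the three components of
$$\delta_P(T_1\times T_2)\in H^2(B_G,(\ZZ)^3)=H^2(B_G)^3$$
are the three terms on the right of (\ref{degree2}).

Let $V_i$ be the bundle underlying $q_i$. In $\Cl(q)$ the sections of $V_1$ anticommute with those of $V_2$. Hence the images in $\Cl(q)$ of homogeneous sections $x_i$ of $\Cl(q_i)$ satisfy
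\begin{equation}\label{sign}
x_2x_1=(-1)^{|x_1||x_2|}x_1x_2.
\end{equation}
In particular $(-1)^{|x_1|}x_1vx_1^{-1}=v$ for $x_1\in\Ot(q_1)$ and $v\in V_2$. So $x_1$ lies in $\Ot(q)$ and lifts $\tau_{q_1}(x_1)\perp1$. Likewise $x_2\in\Ot(q_2)$ lifts $1\perp\tau_{q_2}(x_2)$. By (\ref{sign}) again, the map
$$P\longrightarrow\Ot(q),\qquad(x_1,x_2,\varepsilon)\longmapsto(-1)^{\varepsilon}x_1x_2,$$
is a homomorphism. It induces $j$ on the quotients and the sum $(\ZZ)^3\rightarrow\ZZ$ on the kernels. By (B2), $\delta_q^2(T)$ is the sum of the three components of $\delta_P(T_1\times T_2)$, which is (\ref{degree2}).
\end{proof}

\step{Step 2: Exchanging the summands.}

\begin{prop}\label{transitive}
Let $p$ and $q$ be symmetric bundles and let $\br$ be a $G$-bundle, all of the same rank. Then
$$s(p,\br)=s(p,q)\,s(q,\br).$$
\end{prop}

\begin{proof}
The map $(u,v)\mapsto(v,u)$ is a $G$-equivariant isometry $\br\perp q\simeq q\perp\br$. By (\ref{obvious}) and Proposition \ref{whitney},
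\begin{align*}
s(p,\br)=s(p,\br)\,s(q,q)&=s(p\perp q,\br\perp q)\\
&=s(p\perp q,q\perp\br)=s(p,q)\,s(q,\br).\qedhere
\end{align*}
\end{proof}

\step{Step 3: Proof of Theorem \ref{product}.}

Let $\bt_n$ be $t_n$ with its natural action of $\Or(n)$. We first check that
\begin{equation}\label{standard}
s(t_n,\bt_n)=1+HW_1+HW_2\quad\mbox{in }H^{\leq2}(B_{\Or(n)}).
\end{equation}
This description of $HW_1$ and $HW_2$ is known, and is taken for granted in \cite{CCMT}, 4.5, but it also follows from Step 1. The restriction of $\bt_n$ to $\Delta$ is $\br_1\perp\dots\perp\br_n$, where $\br_i$ is $t_1$ with $\Delta$ acting through the $i$-th projection. The standard basis vector $e$ of $t_1$ lies in $\Ot(1)$, lifts $-1\in\Or(1)$ and satisfies $e^2=1$. So $C_{t_1}$ is split, and $s(t_1,\br_i)=1+z_i$ by (B1). By (B3) and Proposition \ref{whitney}, the left-hand side of (\ref{standard}) restricts to $\prod_i(1+z_i)$ in $H^{\leq2}(B_\Delta)$. So does the right-hand side, and restriction is injective in each degree. This proves (\ref{standard}).

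Now take $G=\Or(q)$. Pulling back (\ref{standard}) along $T_q$ and along $\{q\}\circ\pi$ gives, by (B3),
$$s(t_n,\bq)=1+HW_1(q)+HW_2(q)\qquad\mbox{and}\qquad s(t_n,q)=1+w_1(q)+w_2(q).$$
In view of (\ref{taut}), the identity $s(t_n,\bq)=s(t_n,q)\,s(q,\bq)$ of Proposition \ref{transitive} is Theorem \ref{product}. This completes the proof of Theorem \ref{main}.\qed

\begin{rem}\label{rem-general}
For an arbitrary $\mathbf{Z}[1/2]$-scheme $Y$, define $HW_i$ by base change from $\mathrm{Spec}\,\mathbf{Z}[1/2]$. Restriction to $\Delta$ shows that this agrees with Section \ref{sect-HW} whenever that section applies. By (B3), the identity (\ref{standard}) over $\mathbf{Z}[1/2]$ implies the same identity over $Y$. The rest of the proof makes no assumption on $Y$, so the two formulas of Theorem \ref{main} hold over every $\mathbf{Z}[1/2]$-scheme.
\end{rem}

\section{Consequences}

We indicate how the comparison formulas of \cite{CCMT}, 6.1--6.3, follow from the above.

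\subsection{Twisted forms}
Let $\alpha$ be an $\Or(q)$-torsor of $Y_{fl}$ and let $q_\alpha$ be the twist of $q$ by $\alpha$, so that $\Isom(q,q_\alpha)\simeq\alpha$.

\begin{cor}[Serre's formula]
In the ring $A$ one has
$$w_1(q_\alpha)=w_1(q)+\delta^1_q(\alpha),\qquad w_2(q_\alpha)=w_2(q)+w_1(q)\cdot\delta^1_q(\alpha)+\delta^2_q(\alpha).$$
\end{cor}

\begin{proof}
By (\ref{standard}) and (B3), this is the identity $s(t_n,q_\alpha)=s(t_n,q)\,s(q,q_\alpha)$ of Proposition \ref{transitive} for the trivial group $G$.
\end{proof}

The formula for the Fr\"ohlich twist of $q$ by a homomorphism $\rho:G\rightarrow\Or(q)$ and a $G$-torsor $X$ is the case $\alpha=\rho_*X$.

\subsection{Orthogonal representations}
A homomorphism $\rho:G\rightarrow\Or(q)$ induces a morphism $B_\rho:B_G\rightarrow B_{\Or(q)}$. Put $w_i(q,\rho)=B_\rho^*HW_i(q)$, $w_1(\rho)=B_\rho^*\det[q]$ and $[C_G]=B_\rho^*[C_q]$.

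\begin{cor}
In the ring $H^*(B_G)$ one has
$$w_1(q,\rho)=w_1(q)+w_1(\rho),\qquad w_2(q,\rho)=w_2(q)+w_1(q)\cdot w_1(\rho)+[C_G].$$
\end{cor}

\begin{proof}
This is the image of the identity of Theorem \ref{product} under the $A$-algebra homomorphism $B_\rho^*$.
\end{proof}

\end{document}
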